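# A short proof that area-enlargeable spin manifolds have nonzero Rosenberg index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanke and Schick proved that the maximal Rosenberg index of a closed area-enlargeable spin manifold is nonzero, with infinite covers allowed. We give a short proof. Its main step is an identity between K-theory classes, obtained from one explicit partial isometry. The proof needs no traces, Chern–Weil theory, relative index theorem or connections on infinite-dimensional bundles, and it treats finite and infinite covers alike.

## 1. Introduction

Let $M$ be a closed connected oriented Riemannian manifold of dimension $n\ge1$. Put $G=\pi_1(M,o)$, and let $C^*G$ be the maximal group $C^*$-algebra.

Following Gromov and Lawson [GL], $M$ is *area-enlargeable* if for every $\varepsilon>0$ there are

- a connected Riemannian covering $f:\bar M\to M$, finite or infinite, and
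- a smooth map $\psi:\bar M\to S^n$, constant outside a compact set and of nonzero degree, with $\|\Lambda^2d\psi\|\le\varepsilon$.

It is *enlargeable* if one can always arrange $\|d\psi\|\le\varepsilon$. Enlargeable manifolds are area-enlargeable.

**Theorem** (Hanke–Schick [HS2, Theorem 1.2]). *If $M$ is spin and enlargeable or area-enlargeable, then its Rosenberg index $\alpha(M)\in K_n(C^*G)$ is nonzero.*

### Previous proofs

The theorem was proved in [HS1] for finite covers and in [HS2] in general. The proof in [HS2] has two steps.

1. *The index step.* The pullback under $\psi$ of a bundle on $S^n$ is pushed down to a Hilbert module bundle with connection on $M$. To compute its index, one constructs a trace on a dense subalgebra, shows that this subalgebra is closed under holomorphic functional calculus, and applies the Chern–Weil index theorem of [S].
2. *The limit step.* A sequence of such bundles is assembled into a smooth bundle with connection over a product algebra, as in [HS1, §2]. It becomes flat modulo null sequences. One then computes a summand of the K-theory of the quotient algebra.

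Hanke [Ha, §3] simplified the limit step by using holonomy instead of connections, an approach suggested by Bunke (see the end of [HS1, §2]). That argument takes almost flat bundles of nonzero index as its input, so it still needs the index step. Hunger [Hu] proved a more general theorem without traces, using asymptotically flat Fredholm bundles, E-theory and Thomsen's D-theory.

There are extensions to manifolds with boundary [K] and to foliations [SY]. The coarse-geometric method of [HKRS] reaches the reduced group $C^*$-algebra, but it requires contraction of lengths rather than areas.

### What is new

The contribution is the proof. We replace the index step by Proposition 2 below, an identity of K-theory classes that involves no elliptic operator. Its idea is that the reduced K-theory class of the pulled-back bundle can be moved into a single ball. Over a ball the covering is trivial, so the number of sheets does not matter.

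The projections in this identity are explicit matrices of holonomies. They can be placed directly in a product algebra, so the limit step takes only a few lines and needs no theorem on assembling bundles.

We keep three ideas from [HS1, HS2]: pushing down to $M$, working modulo null sequences, and using pairs of operators with compact difference. The last goes back to Roe [R]. Passing from almost flat bundles to approximate representations is due to Connes, Gromov and Moscovici [CGM]. The matrix formula for a bundle with given transition functions is standard; see for example [CD]. We use no result of these papers.

## 2. Preliminaries

From now on $M$ is spin. We use the following textbook facts [B, HR].

**(A) The index.** For every unital $C^*$-algebra $A$, twisting the Dirac operator gives a homomorphism
$$\operatorname{ind}:K_0(C(M,A))\to K_n(A),$$
namely the Kasparov product with the Dirac class $[D]\in K_n(M)$. It is natural for $*$-homomorphisms $A\to M_N(A')$, unital or not. By definition,
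$$\alpha(M)=\operatorname{ind}\,[\tilde M\times_G C^*G].$$
On $M\times S^1$, both this bundle and the Dirac class are external products, so $\alpha(M\times S^1)=\alpha(M)\times\alpha(S^1)$.

**(B) The Bott class.** Let $n$ be even and let $X$ be a connected oriented $n$-manifold. The Bott generator of an oriented open coordinate ball, extended by zero, gives a class $\beta_X\in K_0(C_0(X))$. It does not depend on the ball, because oriented balls are isotopic. Reversing the orientation changes its sign. The Dirac class is a fundamental class, which means that
$$\operatorname{ind}\beta_M=\pm1\in K_0(\mathbb C).$$

**(C) Exactness.** The functor $K_0$ is half exact and split exact, and it commutes with $c_0$-direct sums.

Paths are smooth, and are taken constant near their endpoints when we concatenate them. The product $\gamma'\gamma$ means first $\gamma$, then $\gamma'$.

### The Mishchenko projection

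Cover $M$ by coordinate balls $U_1,\dots,U_k$. Choose nonnegative functions $\phi_a\in C_c(U_a)$ with $\sum_a\phi_a^2=1$, such that $\phi_1=1$ on some small open ball $U\subset U_1$.

For $x\in U_a$, let $\gamma_{a,x}$ be a fixed path from $o$ to the centre of $U_a$, followed by the radial path to $x$. For $x\in U_a\cap U_b$, put
$$\lambda_{ab,x}=\gamma_{a,x}^{-1}\gamma_{b,x}.$$
These loops depend smoothly on $x$. Their classes $[\lambda_{ab,x}]\in G$ are locally constant and are the transition functions of $\tilde M$. Hence $\tilde M\times_GC^*G$ is the image of the projection
$$P(x)=\big(\phi_a(x)\phi_b(x)\,[\lambda_{ab,x}]\big)_{a,b}\in M_k(C^*G),$$
and $\alpha(M)=\operatorname{ind}[P]$. Here and below, a term with a factor $\phi_a(x)$ is zero for $x\notin U_a$.

### Parallel transport on the sphere

Assume that $n$ is even; odd $n$ is treated at the end of §4. Fix a smooth projection $e:S^n\to M_N(\mathbb C)$, of some rank $m$, with
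$$[e]=m[1]+\beta_{S^n}.$$
Give its image $E$ a unitary connection, and let $\kappa$ be the supremum norm of the curvature $R$.

For a path $c$ in $S^n$, let $\tau(c)\in M_N(\mathbb C)$ be parallel transport in $E$, extended by zero on $E_{c(0)}^\perp$. Then
$$\tau(c'c)=\tau(c')\tau(c),\qquad \tau(c^{-1})=\tau(c)^*,\qquad \tau(c)\tau(c)^*=e(c(1)).$$
We need one classical estimate.

**Lemma 1.** *If $c_s(t)=c(s,t)$ is a smooth homotopy with fixed endpoints, then*
$$\|\tau(c_0)-\tau(c_1)\|\le\kappa\operatorname{area}(c),\qquad\text{where }\operatorname{area}(c)=\iint|\partial_sc\wedge\partial_tc|\,ds\,dt.$$

*Proof.* Let $u(s,t)$ be the transport along $c_s$ of a fixed unit vector of $E$. Since $\nabla_tu=0$, we have $\nabla_t\nabla_su=R(\partial_tc,\partial_sc)u$. Moreover $\nabla_su=0$ at $t=0$, and $\nabla_su=\partial_su$ at $t=1$. Therefore
$$|\partial_su(s,1)|\le\kappa\int_0^1|\partial_sc\wedge\partial_tc|\,dt.$$
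Now integrate over $s$. ∎

## 3. One cover

Fix $f:\bar M\to M$ and $\psi$ as in the definition, with $\|\Lambda^2d\psi\|\le\varepsilon$. Let $\bar M^+=\bar M\cup\{\infty\}$ be the one-point compactification, and extend $\psi$ continuously to it. If $\bar M$ is compact, then $\infty$ is isolated and $\psi(\infty)$ is arbitrary.

For a path $\gamma$ in $M$, let $\gamma^y$ be its lift starting at $y$, and let $\gamma^\infty$ be the constant path at $\infty$. Since $\bar M$ is complete, we have:

$(*)$ *Only finitely many points of a fibre of $f$ lie within a given distance of a given compact set.*

### Pairs of operators

A *pair from $x$ to $x'$* consists of two bounded operators
$$S,S':\ell^2(f^{-1}x)\to\ell^2(f^{-1}x')$$
with $S-S'$ compact. Products and adjoints are taken componentwise. The pairs from $o$ to $o$ form a unital $C^*$-algebra $B$.

Fix $y_0\in f^{-1}(o)$, and put
$$r=(\text{projection onto }\mathbb C\delta_{y_0},\ 0)\in B.$$
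The map $(S,S')\mapsto S'$ is split by the diagonal, and its kernel is the algebra of compact operators. By split exactness,
$$[r]\text{ has infinite order in }K_0(B).\tag{1}$$

We use three kinds of pairs. In products with $N\times N$ matrices, a single pair acts as a scalar matrix.

- A continuous function $h$ on $f^{-1}(x)\cup\{\infty\}$ gives the pair
$$\Delta_x(h)=(\text{multiplication by }h,\ \ h(\infty)\cdot1)$$
from $x$ to $x$, of norm $\sup\|h\|$. A matrix-valued $h$ gives a matrix of pairs.

- A path $\gamma$ from $x$ to $x'$ gives the unitary pair $L(\gamma)$, both of whose components send $\delta_y$ to $\delta_{\gamma^y(1)}$. It depends only on the homotopy class of $\gamma$. On loops at $o$ it therefore defines a $*$-homomorphism $L:C^*G\to B$.

- The same path gives the $N\times N$ matrix of pairs
$$T(\gamma)=L(\gamma)\,\Delta_x\big(y\mapsto\tau(\psi\circ\gamma^y)\big).$$
This is defined because, by $(*)$, $\tau(\psi\circ\gamma^y)=e(\psi(\infty))$ for all but finitely many $y$.

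The first component of $T(\gamma)$ is parallel transport in $\psi^*E$ along all lifts of $\gamma$ at once. The second component is the same with $\psi$ replaced by a constant map. Hence
$$T(\gamma'\gamma)=T(\gamma')T(\gamma),\qquad T(\gamma^{-1})=T(\gamma)^*,\qquad T(\gamma)T(\gamma)^*=\Delta_{x'}(e\circ\psi).\tag{2}$$

Let $c$ be a smooth homotopy in $M$ with fixed endpoints. Each of its lifts has fixed endpoints, and its composite with $\psi$ has area at most $\varepsilon\operatorname{area}(c)$. Lemma 1 gives
$$\|T(c_0)-T(c_1)\|\le\kappa\,\varepsilon\operatorname{area}(c).\tag{3}$$

### The key identity

In the formula for $P$, replace each loop by its holonomy:
$$p(x)=\big(\phi_a(x)\phi_b(x)\,T(\lambda_{ab,x})\big)_{a,b}\in M_{kN}(B).$$
Let $\iota:\mathbb C\to B$ be the $*$-homomorphism with $\iota(1)=r$.

**Proposition 2.** *The function $p$ is a continuous projection, and*
$$[p]=m\,L_*[P]+\deg(\psi)\,\iota_*\beta_M\qquad\text{in }K_0(C(M,B)).$$

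*Proof.* **Step 1: a partial isometry.** Consider the rows
$$v(x)=\big(\phi_a(x)L(\gamma_{a,x})\big)_{a},\qquad w(x)=\big(\phi_a(x)T(\gamma_{a,x})\big)_{a}.$$
From (2) and $\sum_a\phi_a^2=1$ we get, at each $x$,
$$vv^*=1,\qquad v^*v=L(P),\qquad ww^*=\Delta_x(e\circ\psi),\qquad w^*w=p.$$
Define
$$\Phi(h)(x)=v(x)^*\Delta_x(h)\,v(x)\quad\text{for }h\in C(\bar M^+),\qquad z(x)=v(x)^*w(x).$$

Both are norm continuous in $x$. Indeed, their $(a,b)$ entries have the form $\phi_a(x)\phi_b(x)\,L(\lambda_{ab,x})\,\Delta_o(t_x)$, where
$$t_x(y)=h(\gamma_{b,x}^y(1))\qquad\text{or}\qquad t_x(y)=\tau(\psi\circ\gamma_{b,x}^y),$$
respectively. The factor $L(\lambda_{ab,x})$ is locally constant. By $(*)$, $t_x(y)$ is jointly continuous in $x\in U_b$ and in $y$, which ranges over the compact space $f^{-1}(o)\cup\{\infty\}$.

Since $vv^*=1$, the map $\Phi:C(\bar M^+)\to C(M,M_k(B))$ is a $*$-homomorphism, and
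$$zz^*=\Phi(e\circ\psi),\qquad z^*z=p.$$
So $p$ is a continuous projection equivalent to $\Phi(e\circ\psi)$. Since $\Phi(1)=L(P)$, it follows that
$$[p]=m\,L_*[P]+\Phi_*\psi^*\beta_{S^n}.$$

**Step 2: the degree.** Represent $\beta_{S^n}$ in a small ball around a regular value of $\psi$ other than $\psi(\infty)$. The preimage of this ball is a finite disjoint union of balls in $\bar M$, each mapped diffeomorphically onto it. By (B), each contributes $\pm\beta_{\bar M}$, according to orientation. Thus
$$\psi^*\beta_{S^n}=\deg(\psi)\,\beta_{\bar M}.$$

**Step 3: a single sheet.** Represent $\beta_{\bar M}$ in the ball
$$V=\{\gamma_{1,x}^{y_0}(1):x\in U\},$$
which $f$ maps diffeomorphically onto $U$, preserving orientation. Let $h\in C_0(V)$.

If $x\notin U$, then $\Phi(h)(x)=0$. If $x\in U$, then $v(x)=(L(\gamma_{1,x}),0,\dots,0)$, so
$$\Phi(h)(x)=h\big((f|_V)^{-1}x\big)\operatorname{diag}(r,0,\dots,0).$$
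Thus, on $C_0(V)$, the map $\Phi$ is the inclusion $C_0(V)\cong C_0(U)\subset C(M)$, followed by $\iota$ in the upper left corner. Hence $\Phi_*\beta_{\bar M}=\iota_*\beta_M$. ∎

Applying $\operatorname{ind}$ and using (A) and (B), we obtain
$$\operatorname{ind}[p]=m\,L_*\alpha(M)\pm\deg(\psi)\,[r]\qquad\text{in }K_0(B).\tag{4}$$

## 4. Proof of the theorem

### Even dimension

Suppose that $\alpha(M)=0$. For each $i\ge1$, apply §3 with $\varepsilon=1/i$ to obtain $B_i$, $T_i$ and $p_i$. The degrees are nonzero, so (1) and (4) give
$$\operatorname{ind}[p_i]\ne0\qquad\text{for every }i.\tag{5}$$

Let $A=\prod_iB_i$ be the algebra of bounded sequences, $J=\bigoplus_iB_i$ the ideal of null sequences, and $\theta:A\to A/J$ the quotient map. For a loop $\lambda$ at $o$, put $\mathbf T(\lambda)=(T_i(\lambda))_i\in M_N(A)$.

By (3), the element $\theta(\mathbf T(\lambda))$ depends only on $g=[\lambda]\in G$. Call it $\rho(g)$. By (2), $\rho$ is a unitary representation of $G$ in the corner of $M_N(A/J)$ cut out by the projection $\rho(1)$. So it extends to a $*$-homomorphism
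$$\rho:C^*G\to M_N(A/J).$$

Now consider the projection
$$\mathbf p(x)=(p_i(x))_i=\big(\phi_a(x)\phi_b(x)\,\mathbf T(\lambda_{ab,x})\big)_{a,b}\in M_{kN}(A).$$
Moving $x$ along a short segment to $x'$ gives a homotopy from $\lambda_{ab,x}$ to $\lambda_{ab,x'}$ of area $O(\operatorname{dist}(x,x'))$. So $\mathbf p$ is norm continuous, by (3). By construction $\theta(\mathbf p)=\rho(P)$, and therefore
$$\theta_*\operatorname{ind}[\mathbf p]=\rho_*\alpha(M)=0.$$

By (C), the class $\operatorname{ind}[\mathbf p]$ comes from $K_0(J)=\bigoplus_iK_0(B_i)$. Its image under the coordinate map $A\to B_i$ is therefore zero for all large $i$. By naturality, this image is $\operatorname{ind}[p_i]$. This contradicts (5).

### Odd dimension

Since $\alpha(M\times S^1)=\alpha(M)\times\alpha(S^1)$, it suffices to show that $M\times S^1$ is area-enlargeable.

Fix base points in $S^n$ and $S^1$, and a smooth map $\sigma:S^n\times S^1\to S^{n+1}$ of degree one that is constant on $S^n\vee S^1$. Given $\varepsilon$, choose $\psi:\bar M\to S^n$ as in the definition. After a rotation, it equals the base point outside a compact set.

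The derivative $d\psi$ has compact support and so is bounded. We can therefore choose a smooth map $\chi:\mathbb R\to S^1$ of degree one, equal to the base point outside a compact set, with $\sup|\chi'|\cdot\sup\|d\psi\|\le\varepsilon$. Then
$$\Lambda^2d(\psi\times\chi)=\Lambda^2d\psi\oplus(d\psi\otimes d\chi)$$
has norm at most $\varepsilon$. The map
$$\sigma\circ(\psi\times\chi):\bar M\times\mathbb R\to S^{n+1}$$
is constant outside a compact set, has degree $\deg\psi\neq0$, and multiplies areas by at most $\varepsilon\sup\|\Lambda^2d\sigma\|$. Since $\sigma$ is fixed, $M\times S^1$ is area-enlargeable. ∎

**Remark.** The only special property of $[D]$ that we used is that it pairs nontrivially with the Bott class of a ball. So for any area-enlargeable $M$, spin or not, the proof applies to every $\xi\in K_n(M)$ with this property. Applying it to the multiples of $\xi$ shows that the index of $\xi$ in $K_n(C^*G)$ has infinite order.

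This also recovers [HS2, Theorem 1.3]. Choose $\xi$ whose Chern character is a nonzero multiple of $[M]$. The index factors through $K_n(BG)$, so the image of $\xi$ there is not torsion. Hence $[M]$ has nonzero image in $H_n(BG;\mathbb Q)$.
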